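\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A short proof of the Wright-Mal\'ecot formula for spatially heterogeneous populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Wright-Mal\'ecot formula of Forien, Ringbauer and Coop, which describes the sharing of long haplotypes in a planar population whose dispersal rate and density jump across a line. The original proof rests on a functional limit theorem for ancestral lineages, obtained from their excursions away from the line, and on a heat kernel bound which is assumed. We need neither. A comparison principle reduces the problem to a single lineage, and the two facts required about that lineage follow from an elementary study of its Dirichlet form. The formula is obtained in the full range of parameters and for arbitrary sampling densities.

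\textbf{Keywords:} population genetics, spatial $\Lambda$-Fleming-Viot process, identity by descent, skew Brownian motion, Dirichlet form, Green function.
\end{abstract}

\section{Introduction}

When offspring settle near their parents, neighbours tend to be more closely related than distant individuals. For a homogeneous habitat, this effect is quantified by the Wright-Mal\'ecot formula \cite{Wri43,Mal48}, which expresses the probability of identity by descent (IBD) in terms of the dispersal rate and the population density. Versions of the formula are known for the spatial $\Lambda$-Fleming-Viot process of \cite{BEV10}, see \cite{BEKV13,For22}. Applied to long shared segments of genome, it can be used to estimate recent demographic parameters \cite{RCB17}.

Forien, Ringbauer and Coop \cite{FRC} extended the formula to a habitat made of two half-planes with different parameters, and built an inference method on it. Brownian motion is then replaced by a skew diffusion (see \cite{Lej06} for a survey of these processes). Their proof, the only one we know of, begins by showing that the rescaled path of a lineage converges to this diffusion. Following Iksanov and Pilipenko \cite{IP16}, they decompose the path into martingales and approximate local times, prove tightness, and compute the skewness from the ergodic behaviour of the lineage near the interface (see \cite{Pil26} for more on limit theorems of this kind). They then couple two lineages with independent ones, assuming a bound of order $1/t$ on the transition probabilities.

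Here, we prove the formula without studying paths. The jump kernel of a lineage is symmetric, and its Dirichlet form is an average of squared difference quotients. One can pass to the limit directly in this form. The interface has measure zero and requires no separate analysis, so the skewness never has to be computed. The interaction between two lineages is controlled by the Green function of one lineage, which turns out to be a supersolution of the two-lineage equation. It is bounded by comparing the form with that of a homogeneous population.

The tools are classical. The first-event equation for the IBD probability and the use of reversibility are taken from \cite{FRC}. Deducing the convergence of semigroups from that of forms is the method of Mosco \cite{Mos94}. Local limits of nonlocal forms are studied in \cite{BBM01,AMRT10,FKV20}, and our weak convergence argument for difference quotients is of the type used in \cite{AMRT10}; see \cite{SZ97} for symmetric chains on a lattice. Collisions of two reversible walks are estimated through the Green function of one walk in \cite{BPS12}. Our comparison of forms is Rayleigh's monotonicity principle, and combining the maximum principle with an energy bound in the plane is an idea which goes back to Lebesgue \cite{Leb07}.

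Section~\ref{sec:model} recalls the model and states the theorem, and Section~\ref{sec:discussion} discusses the scope of the argument. The theorem is deduced from three lemmas in Appendix~\ref{app:WM}. The two lemmas which concern a single lineage are proved in Appendix~\ref{app:single}. Appendix~\ref{app:skew} checks the known equivalence of two descriptions of the limiting diffusion.

\section{Model and theoretical results} \label{sec:model}

\subsection{Model and main assumptions}

For $\alpha \in \{+,-\}$, let $\Hs_\alpha := \{x \in \R^2 : \alpha x^{(1)} > 0\}$, and fix $r_\alpha > 0$ and $\upsilon_\alpha \in (0,1]$. Given $N \geq 1$, the impact parameter in $\Hs_\alpha$ is $u_\alpha := \upsilon_\alpha/N$. We write $B(z,r)$ for the open disc of centre $z$ and radius $r$, and $V_r := \pi r^2$. For $z \in \Hs_\alpha$, set
\begin{equation*}
    r(z) := r_\alpha, \qquad \sigma(z)^2 := \frac{r_\alpha^2}{2}, \qquad \cN(z) := \frac{2}{\upsilon_\alpha V_{r_\alpha}}.
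\end{equation*}
On the interface, we give these functions their values on $\Hs_+$. The ancestry of a sample of chromosomes is described in \cite{FRC} as follows, with time running backwards.

\begin{definition} \label{def:model}
Reproduction events $(t,z) \in \R_+ \times \Hs_\alpha$ form a Poisson process with intensity $(u_\alpha V_{r_\alpha})^{-1} dt \, dz$, independently for the two values of $\alpha$. At such an event, two parents are placed independently and uniformly in $B(z,r_\alpha)$. Every lineage in this disc takes part with probability $u_\alpha$. A lineage which takes part inherits the start of its chromosome from a parent chosen by a fair coin, and switches parent at crossover points, which form a Poisson process of rate one along the chromosome. Different lineages make these choices independently.
\end{definition}

\subsection{Segments of identity by descent}

Fix a portion $[\ell, \ell + L[$ of the chromosome. It \emph{belongs to an IBD segment} for two individuals if their two copies of it can be traced back to a common ancestor without being cut by a crossover. To decide this, it is enough to follow the two lineages which carry these copies. When one of them takes part in an event, its copy is cut with probability $1 - e^{-L}$, and otherwise moves to a uniformly chosen parent. Identity by descent occurs if both copies move to the same parent before either has been cut.

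For two probability densities $\phi, \psi$ on $\R^2$ and $d > 0$, let $p_{L,d}(\phi,\psi)$ be the probability of this event when the individuals are sampled independently from the densities $d^{-2}\phi(\cdot/d)$ and $d^{-2}\psi(\cdot/d)$.

\subsection{The Wright-Mal\'ecot formula with heterogeneous dispersal}

Let $W$ be a standard planar Brownian motion, and let $X$ be the skew diffusion
\begin{equation} \label{eq:sde}
    dX^{(1)}_t = \sigma(X_t) \, dW^{(1)}_t + \beta \, d\mathsf{L}_t, \qquad dX^{(2)}_t = \sigma(X_t) \, dW^{(2)}_t, \qquad \beta := \frac{r_+^2 - r_-^2}{r_+^2 + r_-^2}.
\end{equation}
Here $\mathsf{L}$ is the symmetric local time of $X^{(1)}$ at zero, which is the convention matching the transmission condition in \cite{FRC}. Set $P_t f(x) := \E_x[f(X_t)]$. We use this semigroup through the following description.

\begin{lemma} \label{lem:skew}
On $L^2(\R^2)$, $(P_t, t \geq 0)$ is the self-adjoint semigroup associated with the form $\frac12 \int \sigma^2 \nabla f \cdot \nabla g$, with domain $H^1(\R^2)$.
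\end{lemma}

In other words, the generator of $X$ is $\frac12 \nabla \cdot (\sigma^2 \nabla)$. This correspondence is well known \cite{Lej06,EM20}, and a proof is included in Appendix~\ref{app:skew} for completeness. We can now state the main theorem of \cite{FRC}.

\begin{theorem} \label{thm:WM}
Suppose that, as $n \to \infty$,
\begin{equation} \label{eq:scaling}
    d_n \to \infty, \qquad \frac{N_n}{\log d_n} \to \infty, \qquad d_n^2 L_n \to \gamma \in (0,\infty).
\end{equation}
Then, for any probability densities $\phi$ and $\psi$ on $\R^2$, in the model with $N = N_n$,
\begin{equation*}
    N_n \, p_{L_n,d_n}(\phi,\psi) \longrightarrow I(\phi,\psi) := \int_0^\infty \int_{\R^2} \frac{1}{\cN(x)} e^{-2\gamma t} P_t\phi(x) P_t\psi(x) \, dx \, dt.
\end{equation*}
\end{theorem}

The limit is finite if $\phi$ and $\psi$ are square integrable. For general densities it may be infinite, and the convergence holds in $[0,\infty]$.

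\section{Discussion} \label{sec:discussion}

The proof separates the roles of the assumptions in \eqref{eq:scaling}. The condition $N \gg \log d$ is used once. By Lemmas~\ref{lem:comparison} and~\ref{lem:green} below, treating the two lineages as independent produces a relative error of order at most $(\log d)/N$, uniformly in the sampling locations. What remains does not involve $N$, and only requires the convergence of a one-lineage semigroup in $L^2$. The heat kernel bound assumed in \cite[Appendix~A]{FRC} is not used.

Square integrable densities include the bounded continuous ones, to which the weak convergence argument of \cite{FRC} directly applies. For these, the reader may skip Lemma~\ref{lem:green}.ii and the second step of the proof of Theorem~\ref{thm:WM}. That step is the only place where we use Aronson's estimate for the limiting diffusion.

We do not recover the convergence of the paths of lineages, which is proved in \cite{FRC} on the way to the theorem and is of independent interest.

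\appendix
\titleformat{\section}{\bfseries}{Appendix \thesection.}{1em}{}

\section{Wright-Mal\'ecot formula} \label{app:WM}

We mostly omit the index $n$, and set
\begin{equation*}
    \eps := \frac1d, \qquad \delta := 2\eps\max(r_+,r_-), \qquad q := e^{-L}, \qquad \gamma_n := \frac{1-q}{\eps^2}.
\end{equation*}
Then $q \to 1$ and $\gamma_n \to \gamma$. We take $n$ large enough that $d \geq 2$, $q \geq 1/2$ and $\gamma_n \geq \gamma/2$. The constants $c, C > 0$ depend only on $r_\pm$, $\upsilon_\pm$ and $\gamma$. The inner product and the norm of $L^2 = L^2(\R^2)$ are denoted by $\ip{\cdot}{\cdot}$ and $\|\cdot\|$, and $\|\cdot\|_\infty$ is the supremum norm.

From now on, distances are measured in units of $d$ and time in units of $d^2$. Let $k_z$ be the uniform probability density on $B(z,\eps r(z))$, and set
\begin{equation*}
    Kf(z) := \ip{k_z}{f}, \qquad \Phi(x,y) := \int k_z(x) k_z(y) \, dz, \qquad \lambda(x) := \int \Phi(x,y) \, dy = \int k_z(x) \, dz.
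\end{equation*}
Each half-plane contributes at most $1$ to the last integral, and one of them contributes at least $1/2$. Hence
\begin{equation} \label{eq:basic}
    \tfrac12 \leq \lambda \leq 2, \qquad \lambda(x) = 1 \text{ if } |x^{(1)}| \geq \delta, \qquad \Phi(x,y) \leq C \eps^{-2} \mathbf{1}_{\{|x-y| < \delta\}}.
\end{equation}
A lineage, killed when its copy of the segment is cut, has generator
\begin{equation*}
    Af(x) := \eps^{-2} \int \Phi(x,y) \big( q f(y) - f(x) \big) \, dy.
\end{equation*}
This is a bounded operator both on bounded Borel functions and on $L^2$, where it is self-adjoint. The killing rate is $\gamma_n \lambda \geq \gamma/4$. The semigroup $S_t := e^{tA}$ thus preserves positivity and has norm at most $e^{-\gamma t/4}$ on both spaces.

For bounded Borel functions of $(x,y)$, let $A^{(2)}$ be the sum of $A$ acting on $x$ and $A$ acting on $y$. Our comparison principle is the fact that
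\begin{equation} \label{eq:positive}
    (-A^{(2)})^{-1} = \int_0^\infty S_t \otimes S_t \, dt \quad \text{preserves positivity.}
\end{equation}
Let $Q(x,y)$ be the IBD probability for lineages started at $x$ and $y$, so that
\begin{equation*}
    p_{L,d}(\phi,\psi) = \iint Q(x,y) \phi(x) \psi(y) \, dx \, dy.
\end{equation*}
We compare $NQ$ with the function
\begin{equation*}
    H := (-A^{(2)})^{-1} \rho, \qquad \text{where} \quad \rho(x,y) := \int \frac{k_z(x) k_z(y)}{\cN(z)} \, dz.
\end{equation*}
Finally, set $h(s) := 1 + \log^+(1/s)$. The theorem follows from three lemmas.

\begin{lemma} \label{lem:comparison}
On $\R^2 \times \R^2$, we have $|NQ - q^2 H| \leq 20 N^{-1} \|H\|_\infty \, H$.
\end{lemma}

\begin{lemma} \label{lem:green}
We have \textup{i)} $\|H\|_\infty \leq C \log d$, and \textup{ii)} $H(x,y) \leq C h(|x-y|)$ for $x \neq y$.
\end{lemma}

\begin{lemma} \label{lem:cvg}
For any $f \in L^2$, the functions $(t,z) \mapsto KS_tf(z)$ converge to $(t,z) \mapsto e^{-\gamma t} P_tf(z)$ in $L^2(\R_+ \times \R^2)$ as $n \to \infty$.
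\end{lemma}

Lemma~\ref{lem:comparison} is proved at the end of this appendix, and the other two in Subsections~\ref{subsec:green} and~\ref{subsec:cvg}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:WM}]
Set $I_n(\phi,\psi) := \iint H(x,y) \phi(x) \psi(y) \, dx \, dy$. By Lemmas~\ref{lem:comparison} and~\ref{lem:green}.i,
\begin{equation*}
    N p_{L,d}(\phi,\psi) = \Big( q^2 + O\Big( \frac{\log d}{N} \Big) \Big) I_n(\phi,\psi),
\end{equation*}
so it suffices to show that $I_n(\phi,\psi) \to I(\phi,\psi)$.

\emph{Step 1: square integrable densities.} For non-negative $\phi, \psi \in L^1 \cap L^2$, the symmetry of $S_t$ gives
\begin{equation*}
    I_n(\phi,\psi) = \int_0^\infty \int \frac{1}{\cN(z)} KS_t\phi(z) \, KS_t\psi(z) \, dz \, dt.
\end{equation*}
Since $1/\cN$ is bounded, this converges to $I(\phi,\psi)$ by Lemma~\ref{lem:cvg}.

\emph{Step 2: arbitrary densities.} Step~1 applies to $\phi_M := \phi \wedge M$ and $\psi_M := \psi \wedge M$, and $I(\phi_M,\psi_M)$ increases to $I(\phi,\psi)$ as $M \to \infty$. Hence $\liminf_n I_n(\phi,\psi) \geq I(\phi,\psi)$, and we may assume that $I(\phi,\psi) < \infty$.

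By Aronson's lower bound \cite{Aro67}, the heat kernel of a divergence form operator on $\R^2$ with bounded, measurable, symmetric and uniformly elliptic coefficients satisfies $p_t(x,y) \geq c/t$ for $|x-y|^2 \leq t \leq 1$. By Lemma~\ref{lem:skew}, this applies to $P_t$, and
\begin{equation*}
    I(\phi,\psi) \geq c \int_0^1 \ip{\phi}{P_t\psi} \, dt \geq c \iint \log^+\Big( \frac{1}{|x-y|} \Big) \phi(x) \psi(y) \, dx \, dy.
\end{equation*}
Thus $h(|x-y|) \phi(x) \psi(y)$ is integrable. By Lemma~\ref{lem:green}.ii,
\begin{equation*}
    0 \leq I_n(\phi,\psi) - I_n(\phi_M,\psi_M) \leq C \iint h(|x-y|) \big( \phi(x)\psi(y) - \phi_M(x)\psi_M(y) \big) \, dx \, dy.
\end{equation*}
The right-hand side does not depend on $n$, and tends to zero as $M \to \infty$ by dominated convergence. We conclude by letting $n \to \infty$ and then $M \to \infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
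Place the lineages at $x$ and $y$. In the new units, events centred in $\Hs_\alpha$ have intensity $\eps^{-4} (u_\alpha V_{r_\alpha})^{-1} dt \, dz$. Those centred in $dz$ therefore involve the first lineage at rate $\eps^{-2} k_z(x) dz$, the second at rate $\eps^{-2} k_z(y) dz$, and both at rate $b_z dz$, where
\begin{equation*}
    b_z := \frac{2 k_z(x) k_z(y)}{N \cN(z)}.
\end{equation*}
Let $Y, Y'$ be independent with density $k_z$. According as such an event involves only the first lineage, only the second, or both, the conditional IBD probability is
\begin{equation*}
    Q_1 := q \, \E[Q(Y,y)], \qquad Q_2 := q \, \E[Q(x,Y)], \qquad Q_{12} := \frac{q^2}{2} \big( 1 + \E[Q(Y,Y')] \big).
\end{equation*}
Writing $Q$ for $Q(x,y)$, the Markov property at the first event involving a lineage gives
\begin{equation*}
    \int \Big\{ \big( \eps^{-2} k_z(x) - b_z \big) (Q_1 - Q) + \big( \eps^{-2} k_z(y) - b_z \big) (Q_2 - Q) + b_z (Q_{12} - Q) \Big\} \, dz = 0,
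\end{equation*}
that is,
\begin{equation*}
    -A^{(2)} Q = \int b_z \, (Q_{12} - Q_1 - Q_2 + Q) \, dz.
\end{equation*}
The term in parentheses differs from $q^2/2$ by at most $2\|Q\|_\infty$, and $\int b_z dz = 2\rho/N$. By \eqref{eq:positive},
\begin{equation} \label{eq:bootstrap}
    |NQ - q^2 H| \leq 4 \|Q\|_\infty H.
\end{equation}
Since $Q \leq 1$, this implies $NQ \leq 5H$, so $\|Q\|_\infty \leq 5\|H\|_\infty / N$. Substituting this in \eqref{eq:bootstrap} proves the lemma.
\end{proof}

\section{Estimates for a single ancestral lineage} \label{app:single}

\subsection{The Dirichlet form}

Since $\Phi$ is symmetric, the form $\cE(f,g) := -\ip{Af}{g}$ is given by
\begin{equation} \label{eq:form}
    \cE(f,g) = \frac{q}{2\eps^2} \iint \Phi(x,y) \big( f(x) - f(y) \big) \big( g(x) - g(y) \big) \, dx \, dy + \gamma_n \ip{\lambda f}{g}.
\end{equation}
Let $U := (-A)^{-1} = \int_0^\infty S_t \, dt$, and let $\hat f$ denote the unitary Fourier transform of $f$.

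\begin{lemma} \label{lem:energy}
For any $f \in L^2$,
\begin{equation} \label{eq:coercive}
    \cE(f,f) \geq c \int \big( 1 + \min(|\xi|^2, \eps^{-2}) \big) |\hat f(\xi)|^2 \, d\xi.
\end{equation}
If in addition $f \geq 0$, then
\begin{equation} \label{eq:potential}
    \ip{f}{Uf} \leq C \eps^2 \|f\|^2 + C \iint h(|x-y|) f(x) f(y) \, dx \, dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ be the uniform density on $B(0, \eps \min(r_+,r_-))$. Then $k_z(x) \geq c \kappa(x-z)$, so $\Phi(x,y) \geq c \, (\kappa * \kappa)(x-y)$. The characteristic function of $\kappa$ is $\chi(\eps\xi)$, where $\chi$ is real and does not depend on $n$. By \eqref{eq:form} and Plancherel's identity,
\begin{equation*}
    \cE(f,f) \geq c \int \Big( 1 + \frac{1 - \chi(\eps\xi)^2}{\eps^2} \Big) |\hat f(\xi)|^2 \, d\xi.
\end{equation*}
Now $\chi$ has a non-degenerate maximum at the origin, $|\chi| < 1$ elsewhere, and $\chi$ vanishes at infinity. Hence $1 - \chi(\xi)^2 \geq c \min(|\xi|^2, 1)$, which gives \eqref{eq:coercive}. It follows that
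\begin{equation*}
    \ip{f}{Uf} = \sup_{g \in L^2} \big\{ 2\ip{f}{g} - \cE(g,g) \big\} \leq C \int \Big( \eps^2 + \frac{1}{1+|\xi|^2} \Big) |\hat f(\xi)|^2 \, d\xi.
\end{equation*}
The multiplier $(1+|\xi|^2)^{-1}$ acts by convolution with $\int_0^\infty (4\pi t)^{-1} e^{-t - |x|^2/(4t)} dt \leq C h(|x|)$, and \eqref{eq:potential} follows.
\end{proof}

\subsection{The Green function} \label{subsec:green}

\begin{proof}[Proof of Lemma~\ref{lem:green}.i]
Let $j_y := \Phi(y,\cdot)/\lambda(y)$. By \eqref{eq:basic}, this is a probability density which is bounded by $C\eps^{-2}$ and vanishes outside $B(y,\delta)$. Consider the bounded non-negative function $\Gamma(x,y) := Uj_y(x)$. The equation $-A\Gamma(\cdot,y) = j_y$ reads
\begin{equation} \label{eq:Gamma}
    \Gamma(x,y) = \frac{\eps^2 \Phi(x,y)}{\lambda(x)\lambda(y)} + q \ip{j_x}{Uj_y}.
\end{equation}
In particular $\Gamma$ is symmetric, and so
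\begin{equation*}
    -A^{(2)} \Gamma(x,y) = j_y(x) + j_x(y) \geq \Phi(x,y) \geq c \rho(x,y).
\end{equation*}
By \eqref{eq:positive}, $H \leq C\Gamma$. On the other hand, by \eqref{eq:potential},
\begin{equation} \label{eq:diagonal}
    \ip{j_x}{Uj_x} \leq C + C \eps^{-2} \int_{B(0,2\delta)} h(|z|) \, dz \leq C h(\delta).
\end{equation}
The first term in \eqref{eq:Gamma} is at most $C$. Applying the Cauchy-Schwarz inequality for $\ip{\cdot}{U\cdot}$ to the second, we obtain $\Gamma \leq C h(\delta) \leq C \log d$.
\end{proof}

For the second bound, we use the maximum principle to spread $j_x$ and $j_y$ over a distance of order $|x-y|$ before applying the Cauchy-Schwarz inequality.

\begin{proof}[Proof of Lemma~\ref{lem:green}.ii]
It is enough to bound $\Gamma$. If $|x-y| < 11\delta$, then $\Gamma(x,y) \leq C h(\delta) \leq C h(|x-y|)$. Otherwise, set $m := \lfloor |x-y|/(11\delta) \rfloor \geq 1$. The discs $B(x,5m\delta)$ and $B(y,5m\delta)$ are then at distance at least $\delta$ from each other.

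Suppose that $w \geq 0$ is bounded and that $Aw = 0$ on $B(x,5m\delta)$. We claim that there are points $x_1, \ldots, x_m$ with
\begin{equation*}
    4i\delta \leq |x_i - x| < (4i+1)\delta \qquad \text{and} \qquad w(x_i) \geq w(x).
\end{equation*}
This is clear if $w(x) = 0$. Otherwise, since $Aw(x') = 0$ means that $w(x') = q \ip{j_{x'}}{w}$,
\begin{equation*}
    0 < w(x) \leq \sup_{B(x,4i\delta)} w \leq q \sup_{B(x,(4i+1)\delta)} w.
\end{equation*}
As $q < 1$, the second supremum is strictly larger than the first, which proves the claim.

Apply the claim to $w = \Gamma(\cdot,y)$. Then apply it around $y$ to $w = \frac1m \sum_i \Gamma(\cdot,x_i)$, and call the resulting points $y_1, \ldots, y_m$. Set $\mu := \frac1m \sum_i j_{x_i}$ and $\nu := \frac1m \sum_l j_{y_l}$. Since $\Phi(x_i,y_l) = 0$, \eqref{eq:Gamma} gives
\begin{equation*}
    \Gamma(x,y) \leq \frac{1}{m^2} \sum_{i,l} \Gamma(x_i,y_l) = q \ip{\mu}{U\nu} \leq \ip{\mu}{U\mu}^{1/2} \ip{\nu}{U\nu}^{1/2}.
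\end{equation*}
We now use \eqref{eq:potential} with $f = \mu$. We have $\eps^2 \|\mu\|^2 \leq C$, and for $i \neq l$ the supports of $j_{x_i}$ and $j_{x_l}$ are at distance at least $(4|i-l| - 3)\delta \geq |i-l|\delta$. Bounding the terms $i = l$ as in \eqref{eq:diagonal}, we find
\begin{equation*}
    \ip{\mu}{U\mu} \leq \frac{C}{m} \sum_{i=1}^m h(i\delta) \leq C \Big( h(m\delta) + \frac1m \sum_{i=1}^m \log\frac{m}{i} \Big) \leq C \big( h(m\delta) + 1 \big).
\end{equation*}
The same holds for $\nu$, and the result follows because $m\delta \geq |x-y|/22$.
\end{proof}

\subsection{Convergence of the semigroup} \label{subsec:cvg}

\begin{proof}[Proof of Lemma~\ref{lem:cvg}]
Equip $\Omega := \R^2 \times B(0,1)^2$ with the measure $\pi^{-2} dz \, da \, db$, and set
\begin{equation*}
    D_n g(z,a,b) := \frac{g(z + \eps r(z) a) - g(z + \eps r(z) b)}{\eps}, \qquad Dg(z,a,b) := r(z) (a-b) \cdot \nabla g(z).
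\end{equation*}
By \eqref{eq:form} and the definition of $\Phi$,
\begin{equation} \label{eq:form_D}
    \cE(w,g) = \frac{q}{2} \int_\Omega D_n w \, D_n g + \gamma_n \ip{w}{\lambda g}.
\end{equation}
The covariance matrix of $a - b$ is half the identity, so $\int_\Omega Dw \, Dg = \int \sigma^2 \nabla w \cdot \nabla g$ for $w, g \in H^1(\R^2)$.

\emph{Step 1: weak convergence of the resolvents.} Fix $s \geq 0$ and let $w_n := (s - A)^{-1} f$, so that
\begin{equation} \label{eq:weak}
    s \ip{w_n}{g} + \cE(w_n,g) = \ip{f}{g}, \qquad g \in L^2.
\end{equation}
Taking $g = w_n$ shows that $\|w_n\|$ and $\cE(w_n,w_n)$ are bounded. In particular, $D_n w_n$ is bounded in $L^2(\Omega)$. Pass to a subsequence along which $w_n$ converges weakly in $L^2$ to some $w$. By \eqref{eq:coercive} and weak lower semicontinuity, $\int_{|\xi| \leq M} |\xi|^2 |\hat w|^2$ is bounded uniformly in $M$. Hence $w \in H^1(\R^2)$.

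Let $\zeta$ be smooth with compact support in $\Hs_\alpha \times B(0,1)^2$, for some $\alpha$. Translating the variable $z$, we obtain
\begin{align*}
    \int_\Omega \zeta \, D_n w_n &= \int_\Omega w_n(z) \, \frac{\zeta(z - \eps r_\alpha a, a, b) - \zeta(z - \eps r_\alpha b, a, b)}{\eps} \\
    &\longrightarrow - \int_\Omega w(z) \, r_\alpha (a-b) \cdot \nabla_z \zeta = \int_\Omega \zeta \, Dw.
\end{align*}
Such functions $\zeta$ span a dense subspace of $L^2(\Omega)$, because the interface has measure zero. Thus $D_n w_n \to Dw$ weakly in $L^2(\Omega)$.

For $g \in C_c^\infty(\R^2)$, we have $D_n g \to Dg$ strongly in $L^2(\Omega)$ by Taylor's formula, and $\lambda g \to g$ in $L^2$ by \eqref{eq:basic}. Using \eqref{eq:form_D}, we can therefore pass to the limit in \eqref{eq:weak}:
\begin{equation*}
    (s + \gamma) \ip{w}{g} + \frac12 \int \sigma^2 \nabla w \cdot \nabla g = \ip{f}{g}.
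\end{equation*}
This extends to $g \in H^1(\R^2)$ by density. By Lemma~\ref{lem:skew}, it identifies $w$ as the resolvent of $(P_t)$ at $s + \gamma$, applied to $f$. The limit does not depend on the subsequence, so, for every $s \geq 0$,
\begin{equation} \label{eq:resolvent}
    \int_0^\infty e^{-st} S_t f \, dt \longrightarrow \int_0^\infty e^{-(s+\gamma)t} P_t f \, dt \qquad \text{weakly in } L^2.
\end{equation}

\emph{Step 2: strong convergence in space and time.} Consider $F_n(t,\cdot) := S_t f$ and $F(t,\cdot) := e^{-\gamma t} P_t f$ as elements of $\mathcal{H} := L^2(\R_+ \times \R^2)$. By self-adjointness and \eqref{eq:resolvent} with $s = 0$,
\begin{equation*}
    \|F_n\|_{\mathcal H}^2 = \frac12 \int_0^\infty \ip{f}{S_t f} \, dt \longrightarrow \frac12 \int_0^\infty e^{-\gamma t} \ip{f}{P_t f} \, dt = \|F\|_{\mathcal H}^2.
\end{equation*}
The functions $e^{-st} g(z)$, with $s > 0$ and $g \in L^2$, span a dense subspace of $\mathcal H$, so \eqref{eq:resolvent} also shows that $F_n \to F$ weakly. Hence $F_n \to F$ strongly in $\mathcal H$.

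Finally, $\|Kg\|^2 \leq \int \lambda g^2 \leq 2\|g\|^2$ by Jensen's inequality. Moreover $Kg \to g$ in $L^2$ when $g$ is continuous with compact support, and hence for all $g \in L^2$. By dominated convergence in $t$,
\begin{equation*}
    \|KF_n - F\|_{\mathcal H} \leq \sqrt2 \, \|F_n - F\|_{\mathcal H} + \|KF - F\|_{\mathcal H} \longrightarrow 0. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Lemma~\ref{lem:skew}} \label{app:skew}

\begin{proof}
Let $(T_t, t \geq 0)$ be the semigroup of the form, and regard $\sigma$ as a function of the first coordinate. Fix $s > 0$ and $f(x) = f_1(x^{(1)}) f_2(x^{(2)})$ with $f_1, f_2 \in C_c^\infty(\R)$. For $\theta \in \R$, the Lax-Milgram theorem provides $w_\theta \in H^1(\R)$ such that
\begin{equation*}
    \Big( s + \frac{\sigma^2\theta^2}{2} \Big) w_\theta - \frac12 (\sigma^2 w_\theta')' = f_1.
\end{equation*}
The map $\theta \mapsto w_\theta$ is continuous and bounded in $H^1(\R)$, and hence in the supremum norm. The equation shows that $w_\theta$ is $C^2$ on each closed half-line and that $\sigma^2 w_\theta'$ is continuous. The latter implies
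\begin{equation*}
    \tfrac12 (1+\beta) w_\theta'(0^+) - \tfrac12 (1-\beta) w_\theta'(0^-) = 0.
\end{equation*}
By \eqref{eq:sde}, the left-hand side is the coefficient of $d\mathsf{L}_t$ in the It\^o-Tanaka formula for $w_\theta(X^{(1)}_t)$. Also, $X^{(1)}$ spends no time at zero, by the occupation time formula. It follows that
\begin{equation*}
    e^{-st} w_\theta(X^{(1)}_t) e^{i\theta X^{(2)}_t} + \int_0^t e^{-s\tau} f_1(X^{(1)}_\tau) e^{i\theta X^{(2)}_\tau} \, d\tau
\end{equation*}
is a bounded martingale. Taking expectations, letting $t \to \infty$ and using Fourier inversion for $f_2$, we obtain
\begin{equation*}
    \int_0^\infty e^{-st} P_t f(x) \, dt = \frac{1}{\sqrt{2\pi}} \int_\R w_\theta(x^{(1)}) e^{i\theta x^{(2)}} \hat f_2(\theta) \, d\theta.
\end{equation*}
By Plancherel's identity in the second variable, the right-hand side belongs to $H^1(\R^2)$ and is a weak solution of $sw - \frac12 \nabla \cdot (\sigma^2 \nabla w) = f$. It thus equals $\int_0^\infty e^{-st} T_t f \, dt$.

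For $g \geq 0$ continuous with compact support, the bounded continuous functions $t \mapsto \ip{P_t f}{g}$ and $t \mapsto \ip{f}{T_t g}$ therefore have the same Laplace transform, and so they coincide. Product test functions determine Radon measures, so the measures $\int g(x) \, \mathbb{P}_x(X_t \in dy) \, dx$ and $T_t g(y) \, dy$ are equal. Hence $P_t f = T_t f$ almost everywhere for every $f \in L^2$.
\end{proof}

\end{document}
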